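\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Z}{\mathcal Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ho}{Homeo}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Transitive centralizers via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damjanovi\'c, Wilkinson and Xu that a
homeomorphism of a closed connected manifold has transitive $C^r$ centralizer
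exactly when it is a constant minimal translation along the fibers of a $C^r$
principal $\TT^k\times\ZZ/d\ZZ$ bundle.

The proof rests on one Baire category lemma and a maximum principle, and
otherwise uses only textbook results. It also shows that the centralizer of any
transitive group of $C^r$ diffeomorphisms is a compact Lie group with a free
$C^r$ action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M$ is a closed connected smooth manifold and
$r\in\{1,2,\dots,\infty\}$. For a homeomorphism $f$ of $M$, the \emph{$C^r$
centralizer} $\Z^r(f)$ is the group of all $h\in\Diff^r(M)$ with $hf=fh$. This
group is usually small: a $C^1$-generic diffeomorphism commutes with no
diffeomorphisms other than its own powers \cite{BCW}. Our subject is the
opposite situation.

\medskip
\centerline{\em Which maps have enough symmetries to carry any point to any other?}
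\medskip

Translations of a torus are examples. So is the map that rotates every Hopf
circle of the $3$-sphere by the same angle. Damjanovi\'c, Wilkinson and Xu
proved that every example is of this general kind.

\begin{maintheorem}[{\cite[Theorem 1]{DWX}}]\label{t=main}
For a homeomorphism $f$ of $M$, the following are equivalent.
\begin{enumerate}
\item The group $\Z^r(f)$ is transitive on $M$.
\item For some $k\ge0$ and $d\ge1$, the manifold $M$ carries a $C^r$ principal
$\TT^k\times\ZZ/d\ZZ$ bundle structure in which $f$ covers the identity and is
a constant minimal translation of the fibers.
\end{enumerate}
When these conditions hold, $f$ is minimal exactly when it is $C^r$ conjugate
to a minimal translation of a torus.
\end{maintheorem}

We give a simpler proof of this theorem. The substance is the implication
$(1)\Rightarrow(2)$, which we obtain by applying the next result to the closure
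of the powers of $f$. The group $\Ho(M)$ carries the topology of uniform
convergence.

\begin{maintheorem}\label{t=group}
Let $H\subset\Diff^r(M)$ be a transitive group, and let $G$ be a closed
subgroup of $\Ho(M)$ whose elements commute with those of $H$. Then $G$ is a
compact Lie group, and its action is a $C^r$ principal bundle structure on $M$.
\end{maintheorem}

\begin{remark*}
Taking for $G$ the whole centralizer of $H$ in $\Ho(M)$ gives
\cite[Theorem 4]{DWX}, without the hypothesis made there that $H$ is a ``nice''
($\sigma$-compact) group. That theorem is the link between
Theorem~\ref{t=main} and the results of \cite{DWX} on partially hyperbolic
systems, which we do not revisit.
\end{remark*}

The proof in \cite{DWX} has three parts, each resting on a different theorem.
Smoothness of $f$ comes from Sard's theorem and the fact that locally compact
$C^r$-homogeneous sets are $C^r$ submanifolds. That fact is due to Repov\v s,
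Skopenkov and \v S\v cepin \cite{RSS} for $r=1$ and to Wilkinson \cite{W} in
general. Equicontinuity of the powers of $f$ comes from filtrations by compact
sets and a topological Sard theorem \cite{ASV}. Finally, the theory of groups
of differentiable transformations \cite{BM,CM} shows that the closure of these
powers is a Lie group with a jointly $C^r$ action. Skopenkov \cite{S} and Della
Sala \cite{DS} have given shorter proofs of the submanifold theorem, but these
bear only on the first part.

We use none of these theorems. After embedding $M$ in Euclidean space, we find
one open set in which any point can be carried to any other by a limit of
symmetries that is almost a translation (Lemma~\ref{l=transport}). A map $g$
commuting with the symmetries then cannot have a steep chord in its graph over
this set. Such a chord could be carried to a point where a cone touches the
graph, and there it would pierce the cone. The resulting Lipschitz bound does
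not depend on $g$, so it gives equicontinuity and smoothness together
(Proposition~\ref{p=regular}). The same lemma excludes small subgroups in a few
lines, and the same proposition, applied to the action map, gives joint
smoothness.

Several of the devices have precedents. Lemma~\ref{l=transport} is a weak local
form of Effros's theorem \cite{E}, as is the Baire category step in
\cite[\S3.2]{DWX}. The closest antecedent we know of the Lipschitz bound is in
Le Donne \cite[\S3]{L}, who compares two metrics by laying almost parallel
copies of a short chord end to end. Penalizing a function by a cone is familiar
from Ekeland's principle \cite{Ek}, and touching a homogeneous set from outside
is used in \cite{RSS,S}. The passage from Lipschitz to $C^1$ follows \cite{S},
where it is also observed that homogeneity can give joint smoothness of a flow.
The Grassmann bundle is used as in \cite[\S5]{DS}. Excluding small subgroups by
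the growth of displacements under iteration goes back to Bochner and Montgomery
\cite{BM}.

\section{Preliminaries}

\subsection{Classical facts}
Apart from the Baire category, Arzel\`a--Ascoli, inverse function and Whitney
embedding theorems, we use the following.
\begin{enumerate}
\item[(F1)] (Rademacher) A Lipschitz map from an open subset of $\RR^n$ to
$\RR^m$ is differentiable almost everywhere \cite[3.1.6]{F}.
\item[(F2)] (Baire) A pointwise limit of a sequence of continuous maps from a
nonempty open subset of $\RR^n$ to $\RR^m$ has a point of continuity
\cite[24.14]{K}.
\item[(F3)] (Peter--Weyl) A compact Hausdorff group is a Lie group if some
neighborhood of the identity contains no nontrivial subgroup \cite[\S1.4]{T}.
Indeed, finite-dimensional unitary representations separate points, so by
compactness some finite sum of them has its kernel in that neighborhood, and is
therefore faithful.
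\item[(F4)] A compact abelian Lie group is the product of a torus and a finite
group \cite[I.3.7]{BtD}.
\end{enumerate}

\subsection{Lipschitz constants}\label{ss=lip}
Let $S\subset\RR^m$ be a compact smooth submanifold without boundary, whose
components may have different dimensions. For $u\colon S\to\RR^m$, let
$\Lip(u)$ be the Lipschitz constant of $u$ for the Euclidean distance of
$\RR^m$. The Euclidean and intrinsic distances between nearby points of $S$ are
comparable, so the seminorm $\Lip$ is bounded by a multiple of the $C^1$ norm.
The space $C^1(S,\RR^m)$ is separable. Hence, for every $\varepsilon>0$, it is
a countable union of sets of diameter at most $\varepsilon$ for this seminorm.

\subsection{Principal bundles}
\begin{definition}
Let $G$ be a compact Lie group. A \emph{$C^r$ principal $G$-bundle structure}
on $M$ is a $C^r$ action $G\times M\to M$ such that every point has an
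invariant open neighborhood that is equivariantly $C^r$ diffeomorphic to
$G\times\RR^n$, with $G$ acting by left translation on the first factor. The
fibers are the orbits, and the base is the $C^r$ manifold $M/G$.
\end{definition}

In these terms, condition (2) of Theorem~\ref{t=main} says that
$f(x)=a\cdot x$ for a single element $a\in G=\TT^k\times\ZZ/d\ZZ$ whose powers
are dense in $G$.

The next lemma is standard. We include the proof because it is usually stated
only for $r=\infty$.

\begin{lemma}\label{l=slice}
A free $C^r$ action of a compact Lie group $G$ on $M$ is a $C^r$ principal
$G$-bundle structure.
\end{lemma}

\begin{proof}
Fix $x\in M$. If the derivative of $g\mapsto gx$ at the identity $e$ kills a
vector $v$, then the curve $t\mapsto\exp(tv)x$ has zero velocity at all times,
so $v=0$ by freeness. Take an embedded open disc $D\ni x$ whose tangent space
at $x$ is complementary to the image of this derivative. Define
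$\Psi\colon G\times D\to M$ by $\Psi(g,y)=gy$.

After shrinking $D$, the inverse function theorem gives an open set $O\ni e$
such that $\Psi$ is a $C^r$ diffeomorphism from $O\times D$ onto an open set.
By equivariance, $\Psi$ is a local diffeomorphism everywhere. Since
$G\setminus O$ is compact and none of its elements fixes $x$, we can shrink $D$
again so that $gD\cap D=\emptyset$ for $g\notin O$. Then $\Psi$ is injective,
and it is the required trivialization.
\end{proof}

\section{Proof of Theorem \ref{t=group}}

\subsection{Almost translations}
Let $S\subset\RR^m$ be as in Section~\ref{ss=lip}. We call $h\colon S\to S$ an
\emph{almost translation} if $\Lip(h-\id)\le\frac12$, that is, if
\begin{equation}\label{e=chord}
\bigl|(hp-hq)-(p-q)\bigr|\le\tfrac12|p-q|\qquad\text{for all }p,q\in S.
\end{equation}
Such a map is $\frac32$-Lipschitz.

\begin{lemma}\label{l=transport}
Let $H$ be a group of $C^1$ diffeomorphisms of $S$ with a compact orbit $X$.
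There is a nonempty open subset $W$ of $X$ with the following property. For all
$x,x'\in W$, some almost translation $h$ that is a uniform limit of elements of
$H$ satisfies $hx=x'$.
\end{lemma}

\begin{proof}
For each integer $N\ge1$, cut $\{a\in H:\Lip(a^{-1})\le N\}$ into countably
many pieces of diameter at most $1/(2N)$ for the seminorm $\Lip$. If $a$ and
$b$ lie in the same piece, then $ba^{-1}$ is an almost translation, because
\[
\Lip(ba^{-1}-\id)=\Lip\bigl((b-a)\circ a^{-1}\bigr)
\le\Lip(b-a)\Lip(a^{-1})\le\tfrac12 .
\]
Fix $x_0\in X$. As $A$ runs over all the pieces, the countably many sets $Ax_0$
cover $X$. By the Baire category theorem, the closure of one such set $Ax_0$
contains a nonempty open subset $W$ of $X$.

Given $x,x'\in W$, choose $a_n,b_n\in A$ with $a_nx_0\to x$ and $b_nx_0\to x'$.
By Arzel\`a--Ascoli, a subsequence of the almost translations $b_na_n^{-1}$
converges uniformly. Its limit $h$ satisfies \eqref{e=chord} and $hx=x'$.
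\end{proof}

\subsection{Regularity of equivariant maps}

\begin{prop}\label{p=regular}
Let a group $H$ act by $C^r$ diffeomorphisms on closed smooth manifolds $X$ and
$Y$, not necessarily connected, and suppose that it is transitive on $X$. Then
the continuous $H$-equivariant maps $g\colon X\to Y$ form an equicontinuous
family, and each of them is $C^r$.
\end{prop}

\begin{proof}
\textbf{Step 1: the maximum principle.}
Embed $X$ and $Y$ disjointly in some $\RR^m$, and apply Lemma~\ref{l=transport}
to the action of $H$ on $S=X\sqcup Y$. Choose $\delta>0$ and a nonempty open
set $V\subset X$ whose closed $\delta$-neighborhood in $X$ lies in $W$. Put
$L=\diam(Y)/\delta$. We claim that every continuous equivariant $g$ satisfies
\begin{equation}\label{e=lip}
|gy-gx|\le3L\,|y-x|\qquad\text{for all }x\in V,\ y\in X.
\end{equation}
We may assume $gy\ne gx$, so that $L>0$. Let $v$ be the unit vector in the
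direction of $gy-gx$, and let $x'$ be a maximum point on $X$ of the function
\[
\phi(z)=\langle v,gz\rangle-L\,|z-x| .
\]
From $\phi(x')\ge\phi(x)$ we get $L|x'-x|\le\diam(Y)=L\delta$, so $x'\in W$.
Let $h$ be the almost translation given by the lemma, with $hx=x'$. As a
uniform limit of elements of $H$, it maps $X$ into $X$ and $Y$ into $Y$, and
$gh=hg$ on $X$. The maximality of $\phi(hx)$, the triangle inequality and
\eqref{e=chord} now give
\begin{align*}
0\ge\phi(hy)-\phi(hx)
&\ge\langle v,\,h(gy)-h(gx)\rangle-L\,|hy-hx|\\
&\ge\tfrac12|gy-gx|-\tfrac32L\,|y-x| .
\end{align*}
This proves \eqref{e=lip}.

In particular the family is equicontinuous at a point $x\in V$. For a fixed
$h\in H$, the identity $g=hgh^{-1}$ shows that it is equicontinuous at $hx$. By
transitivity it is equicontinuous everywhere.

\smallskip
\textbf{Step 2: $g$ is $C^1$.}
By \eqref{e=lip} and (F1), $g$ is differentiable at some point. The set of such
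points is $H$-invariant, so it is all of $X$. In a chart of $X$, the partial
derivatives of $g\colon X\to\RR^m$ are pointwise limits of continuous
difference quotients. By (F2), $Dg$ is continuous at some point. Since
\[
D_{hx}g=D_{gx}h\circ D_xg\circ(D_xh)^{-1}\qquad\text{for }h\in H,
\]
the set of these points is also $H$-invariant, so it too is all of $X$.

\smallskip
\textbf{Step 3: $g$ is $C^r$.}
It suffices to treat finite $r$. We argue by induction on $r$, for all $X$ and
$Y$ at once. Let $r\ge2$, and let $\widehat Y$ be the Grassmann bundle of
subspaces of dimension $\dim X$ in $T(X\times Y)$. This is a closed manifold,
and $H$ acts on it by $C^{r-1}$ diffeomorphisms through the derivative of the
diagonal action on $X\times Y$. Let $\hat g(x)\in\widehat Y$ be the tangent
space to the graph of $g$ at $(x,gx)$. The map $\hat g\colon X\to\widehat Y$ is
equivariant, and it is continuous by Step~2. By induction it is $C^{r-1}$. In
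local coordinates $\hat g(x)=(x,gx,D_xg)$, so $g$ is $C^r$.
\end{proof}

\subsection{The Lie group action}

\begin{proof}[Proof of Theorem \ref{t=group}]
\textbf{Step 1: $G$ is compact and acts freely.}
By Proposition~\ref{p=regular} with $X=Y=M$, the group $G$ is equicontinuous
and consists of $C^r$ diffeomorphisms. So any sequence $(g_n)$ in $G$ has a
subsequence along which both $g_n$ and $g_n^{-1}$ converge uniformly. The two
limits are mutually inverse homeomorphisms, and they lie in $G$ because $G$ is
closed. Thus $G$ is compact. The fixed point set of any $g\in G$ is
$H$-invariant, hence empty or all of $M$. Thus the action is free.

\smallskip
\textbf{Step 2: $G$ is a Lie group.}
Embed $M$ in some $\RR^m$, apply Lemma~\ref{l=transport} with $S=X=M$, and fix
$x\in W$. The set $U=\{g\in G:gx\in W\}$ is a neighborhood of the identity. For
$g\in U$, the lemma gives an almost translation $h$ with $hx=gx$. It commutes
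with $g$, so $h(gx)=g^2x$. With $p=gx$ and $q=x$, inequality \eqref{e=chord}
reads
\[
\bigl|(g^2x-x)-2(gx-x)\bigr|\le\tfrac12|gx-x| .
\]
Therefore $|g^2x-x|\ge\frac32|gx-x|$. If all powers of $g$ lie in $U$, then
iterating gives
\[
(3/2)^n\,|gx-x|\le|g^{2^n}x-x|\le\diam(M)\qquad\text{for all }n\ge 1.
\]
So $gx=x$, and $g=\id$ by freeness. Thus $U$ contains no nontrivial subgroup,
and $G$ is a Lie group by (F3).

\smallskip
\textbf{Step 3: the action is $C^r$.}
Since $G$ and $H$ commute, the formulas
\[
(k,h)\cdot(g,x)=(kg,hx),\qquad (k,h)\cdot y=khy
\]
define actions of $G\times H$ on the closed manifolds $G\times M$ and $M$. Both
are actions by $C^r$ diffeomorphisms, by Step~1, and the first is transitive.
The map $G\times M\to M$, $(g,x)\mapsto gx$, is continuous. It is equivariant
because $(kg)(hx)=kh(gx)$. By Proposition~\ref{p=regular} it is $C^r$, and
Lemma~\ref{l=slice} completes the proof.
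\end{proof}

\section{Proof of Theorem \ref{t=main}}

$(1)\Rightarrow(2)$. Let $G$ be the closure of $\{f^n:n\in\ZZ\}$ in $\Ho(M)$.
It is an abelian group, and it commutes with the transitive group $H=\Z^r(f)$.
By Theorem~\ref{t=group}, $G$ is a compact Lie group whose action is a $C^r$
principal bundle structure on $M$. By (F4), $G\cong\TT^k\times F$ with $F$
finite. The powers of $f$ are dense in $G$, so the image of $f$ generates $F$,
and $F\cong\ZZ/d\ZZ$ for some $d\ge1$. This is (2), with $a=f$.

\smallskip
$(2)\Rightarrow(1)$. Let $G$ be the structure group. It is abelian, so it acts
by elements of $\Z^r(f)$. Given $x\in M$, identify an invariant neighborhood of
$x$ with $G\times\RR^n$. For any compactly supported smooth diffeomorphism
$\psi$ of $\RR^n$, the map $\id\times\psi$ extends by the identity to a $C^r$
diffeomorphism of $M$. This extension commutes with $G$, and hence with $f$.
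The maps $\psi$ act transitively on $\RR^n$, so the $\Z^r(f)$-orbit of $x$
contains $G\times\RR^n$. Thus all orbits of $\Z^r(f)$ are open. Since $M$ is
connected, there is only one.

\smallskip
Finally, assume that (1) and (2) hold. The fibers are closed and $f$-invariant,
so if $f$ is minimal then $M$ is a single fiber. A trivialization is then a
$C^r$ diffeomorphism $M\to G$ conjugating $f$ to the minimal translation by
$a$. Since $M$ is connected, $G=\TT^k$. Conversely, a map conjugate to a
minimal translation is minimal. \qed

\end{document}
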